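\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,vmargin=30mm,hmargin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,mathrsfs,stmaryrd,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
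\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\inv}[1]{\llbracket #1\rrbracket}

\title[A short proof of homogenization on nested fractals]{A short proof of stochastic homogenization for $p$-resistance forms on nested fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao, Jiao and Qiu proved that i.i.d.\ random $p$-resistance forms on the cells of an infinite pre-nested fractal homogenize almost surely, under a single moment condition on their reciprocals. We give a short proof of their theorem in full generality, covering both the convergence of the boundary traces and the Mosco convergence of the energies. The proof works with the subsequential limit laws of the traces. The equality case of Jensen's inequality shows that one of these laws is deterministic, and two tail estimates then give convergence of the whole sequence. No variance estimate, percolation argument or projective metric is needed.
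\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}
A random medium homogenizes if, seen from far away, it cannot be told apart from a deterministic one. This paper concerns media built on nested fractals, in which each cell carries an independent random $p$-energy, $1<p<\infty$. Our aim is a short proof that such media homogenize.

For random conductances on $\mathbb Z^d$, the theory goes back to K\"unnemann \cite{Kun} in 1983 and Kozlov \cite{Koz85} in 1985. Their ellipticity assumptions were later relaxed to moment conditions; see Andres, Deuschel and Slowik \cite{ADS}.

On fractals, the limiting energies first had to be constructed. For $p=2$, this was done by Lindstr{\o}m \cite{Lin} on nested fractals in 1990, and by Kigami \cite{Kig} on post-critically finite sets. General $p$ was treated by Herman, Peirone and Strichartz \cite{HPS} and by Cao, Gu and Qiu \cite{CGQ}. We use the framework of $p$-resistance forms due to Kajino and Shimizu \cite{KS,KSs}.

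Homogenization on the Sierpi\'nski gasket was first considered by Kozlov \cite{Koz93} in 1993, for deterministic conductances. Peirone \cite{Pei00,Pei04} then proved general convergence theorems for the iterates of the renormalization map when $p=2$. Random conductances bounded above and below were studied by Kumagai and Kusuoka \cite{KK} and by Kumagai \cite{Kum}. Croydon, Hambly and Kumagai \cite{CHK} allowed unbounded conductances but kept the lower bound, while Hambly and Metz \cite{HM} allowed small conductances on the Vicsek set. For scalar recursions of the same hierarchical type, laws of large numbers appear in \cite{Wehr,LR,Jor}.

Very recently, Cao, Jiao and Qiu \cite{CJQ} proved almost sure homogenization for every nested fractal and every $p$, assuming only a moment of order $1/(p-1)$ for the reciprocal of the cell energy. As far as we know, theirs is the only proof in this generality. It combines the Efron--Stein inequality, an estimate on the random distribution of energy among cells, a percolation argument that removes large conductances, a contraction argument in Hilbert's projective metric, and averaged estimates for the resistance metric.\medskip

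In this paper, we prove their two main theorems \cite[Theorems~2.11 and~2.12]{CJQ}, restated below as Theorems~\ref{thm:main} and~\ref{thm:mosco}, without these tools.

More precisely, let $\cR$ be the renormalization map and let $D_n$ be the renormalized boundary trace of a random network of depth $n$. Then $D_{n+1}$ is obtained by applying $\cR$ to independent copies of $D_n$. The argument has four steps.
\begin{enumerate}[leftmargin=2.2em,itemsep=.25em]
\item \emph{Fixed points of $\cR$ are stable.} One cell of depth $k$, however large its conductance, raises an upper bound on the trace by a factor of only $1+O(\rho^{-k/p})$, where $\rho>1$ is the renormalization factor. This follows by collapsing an interval of values of a harmonic function. It controls the upper tail with no moment assumption. The lower tail is controlled by a law of large numbers.
\item \emph{Some limit law of $(D_n)$ is a Dirac mass.} We minimize, over all limit laws, the ratio of the mean to the smallest form in the support. At a minimizer Jensen's inequality is an equality, so one function is harmonic in every environment. Kirchhoff's law then forces the ratio to be $1$.
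\item \emph{Some limit law is the Dirac mass at a fixed point.} A second extremal argument shows that every nonempty compact $\cR$-invariant set of forms contains a fixed point. By (1), the whole sequence converges to it.
\item \emph{Mosco convergence follows.} To identify a weak limit, convergence almost everywhere is enough, and this comes from the Borel--Cantelli lemma.
\end{enumerate}

Several ingredients are taken from \cite{CJQ}, and each is proved again here. These are the treatment of the lower tail by H\"older's inequality and a law of large numbers on trees, the comparison lemmas in Appendix~\ref{app:B}, the chaining estimate along the cells containing a point, and the recovery sequence. That one large cell costs at most a bounded factor is observed in \cite[Lemma~3.1]{CJQ}. Step (3) follows the strategy of Peirone, as adapted in \cite[Appendix~B]{CJQ}, of tracking extremal vectors into a corner cell. We finish it with the Collatz--Wielandt device of Perron--Frobenius theory (see \cite{LN}). The squaring recursion in step (1) is the usual one of multiscale analysis. The main new points are the collapsing argument in (1) and the rigidity argument in (2).

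Beyond textbook facts, we quote only the basic calculus of $p$-resistance forms on finite sets and the existence of a fixed point of $\cR$, which is needed to state the theorems. The invariance principle for $p=2$, derived as an application in \cite[Section~7]{CJQ}, is not treated here.\medskip

Section~\ref{sec:setting} fixes the setting and states the theorems. Section~\ref{sec:tails} contains the tail estimates, and Section~\ref{sec:conc} produces a deterministic limit law. Theorem~\ref{thm:main} is proved in Section~\ref{sec:hom}, and Theorem~\ref{thm:mosco} in Section~\ref{sec:mosco}. Appendix~\ref{app:A} contains the law of large numbers, and Appendix~\ref{app:B} the fixed point theorem of step (3).

We write $p':=p/(p-1)$ and $\osc_A f:=\sup_Af-\inf_Af$, omitting $A$ when it is the domain of $f$. The letter $C$ denotes deterministic constants that may change from line to line.

\section{Geometric setting and random environments}\label{sec:setting}
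The setting is that of \cite[Section~2]{CJQ}. We recall it, record three elementary lemmas, and state the theorems.

\subsection{Nested fractals}
Let $\psi_i$, $i\in I:=\{1,\dots,N\}$, $N\ge2$, be distinct similitudes of $\R^d$ with a common ratio $r\in(0,1)$, and let $K=\bigcup_i\psi_i(K)$ be their attractor. The fixed point $q_i$ of $\psi_i$ is \emph{essential} if $\psi_j(q_i)=\psi_k(q_l)$ for some $l$ and some $j\ne k$. Label the maps so that the essential fixed points form the set $V_0=\{q_1,\dots,q_M\}$, and assume $M\ge2$. For a word $w\in I^k$, put $\psi_w:=\psi_{w_1}\circ\dots\circ\psi_{w_k}$. We call $\psi_w(K)$ a \emph{$k$-cell} and the points of $\psi_w(V_0)$ its \emph{vertices}. Set $V_k:=\bigcup_{w\in I^k}\psi_w(V_0)$. We assume that $K$ is a \emph{nested fractal}:
\begin{enumerate}[label=(A-\arabic*),start=0,leftmargin=3.2em]
\item Some nonempty open set $O$ contains the sets $\psi_i(O)$, and these are disjoint.
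\item $K$ is connected.
\item For distinct $x,y\in V_0$ and $k\ge0$, the reflection exchanging $x$ and $y$ permutes the sets $\psi_w(V_0)$, $w\in I^k$, and preserves each one that has points on both sides of the mirror.
\item Distinct $k$-cells meet only in common vertices.
\end{enumerate}
By (A-1) and (A-3), any two points of $V_k$ are joined by a \emph{chain} of $k$-cells, that is, a sequence in which consecutive cells share a vertex.

Fix $i_0\in I$ and put $\Psi_\alpha:=\psi_{i_0}^{-|\alpha|}\circ\psi_\alpha$ for a finite word $\alpha$. Since $\Psi_{i_0\alpha}=\Psi_\alpha$, we identify $\alpha$ with the word obtained by deleting its initial letters $i_0$. Let $\cW$ be the set of words, including $\emptyset$, that do not begin with $i_0$. For $c=(\alpha,w)\in\cW_k:=\cW\times I^k$, put $\Psi_c:=\Psi_\alpha\circ\psi_w$. The infinite fractal and its vertex sets are
\[
\cK:=\bigcup_{\alpha\in\cW}\Psi_\alpha(K),\qquad
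\cV_k:=\bigcup_{c\in\cW_k}\Psi_c(V_0),\qquad
\cV_*:=\bigcup_{k\ge0}\cV_k.
\]
The sets $\Psi_c(K)$, $c\in\cW_k$, are the $k$-cells of $\cK$, and they again satisfy (A-3).

\begin{lemma}\label{lem:geom}
Let $1\le i\le M$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $q_i\in\psi_j(K)$ only if $j=i$. In particular, a $1$-cell contains at most one point of $V_0$.
\item Any two points of $V_0\setminus\{q_i\}$ are joined by a chain of $1$-cells other than $\psi_i(K)$.
\item A bounded set meets only finitely many $0$-cells of $\cK$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a ball $B\subset O$. The balls $\psi_w(B)$, $w\in I^n$, are disjoint, have radius comparable to $r^n$, and lie within distance $Cr^n$ of every point of the corresponding cell. Comparing volumes, the number of $n$-cells through a point is bounded uniformly in $n$. The same argument for the balls $\Psi_\alpha(B)$ gives (c). If $q_i\in\psi_j(K)$ with $j\ne i$, then $q_i\in\psi_i^k\psi_j(K)$ for all $k$. So $q_i$ lies in at least $n$ different $n$-cells for every $n$, which is impossible. This proves (a).

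Join two indices of $I$ when their cells meet, and choose $i\in\{1,\dots,M\}$ farthest from $1$ in this connected graph. Shortest paths from $1$ to the other indices in $\{1,\dots,M\}$ avoid $i$, so (b) holds for this $i$. By (a), the cells allowed in (b) are those not containing $q_i$. Hence the reflections in (A-2) carry (b) to every $i$.
\end{proof}

\subsection{\texorpdfstring{$p$}{p}-resistance forms}
Fix $1<p<\infty$, and let $V$ be a finite set with at least two points.

\begin{definition}
A \emph{$p$-resistance form} on $V$ is a map $E:\R^V\to[0,\infty)$ such that $E^{1/p}$ is a seminorm vanishing exactly on the constants, and the following contraction property holds. If $0<s\le p\le s'\le\infty$ and $T:(\R^m,\ell^s)\to(\R^n,\ell^{s'})$ is $1$-Lipschitz with $T(0)=0$, then
\[
\big\|\big(E(T_k(u_1,\dots,u_m))^{1/p}\big)_{k\le n}\big\|_{\ell^{s'}}\le\big\|\big(E(u_j)^{1/p}\big)_{j\le m}\big\|_{\ell^s}\quad\text{for all }u_1,\dots,u_m\in\R^V.
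\]
\end{definition}

The following facts are proved in \cite{KS} and collected in \cite[Section~2]{KSs}.

\begin{proposition}
Let $E$ be a $p$-resistance form on $V$ and let $u,v\in\R^V$.
\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=3em]
\item $E(\varphi\circ u)\le E(u)$ for every $1$-Lipschitz $\varphi:\R\to\R$.
\item The derivative $E(u;v):=\frac1p\frac d{dt}E(u+tv)|_{t=0}$ exists. It is linear in $v$ and unchanged when constants are added to $u$ or $v$. Moreover, $E(u;u)=E(u)$ and $|E(u;v)|\le E(u)^{1/p'}E(v)^{1/p}$. If $v$ is nonconstant, then $t\mapsto E(u+tv;v)$ is strictly increasing.
\item If $u\le v$ and $u(x)=v(x)$, then $E(u;\one_x)\ge E(v;\one_x)$.
\item Let $B\subset V$ with $\#B\ge2$. Each $f\in\R^B$ has a unique extension $h$ of least energy, its \emph{harmonic extension}, and $\Tr_BE(f):=E(h)$ is a $p$-resistance form on $B$. The map $f\mapsto h$ preserves order and commutes with multiplication by constants and addition of constants. In particular, $\min f\le h\le\max f$. Finally, $E(h;g)=\Tr_BE(f;g|_B)$ for every $g\in\R^V$.
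\end{enumerate}
\end{proposition}

\subsection{The renormalization map}
Let $\cQ$ be the set of $p$-resistance forms on $V_0$. For $f\in\R^{V_k}$ and $|w|\le k$, write $f_w:=f\circ\psi_w|_{V_0}$. Given $E_w\in\cQ$, $w\in I^k$, the sum $f\mapsto\sum_wE_w(f_w)$ is a $p$-resistance form on $V_k$, by connectedness and \cite[Lemma~2.4]{KSs}. Define
\[
\cR^k\big((E_w)_{w\in I^k}\big)(u):=\min\Big\{\rho^k\sum_{w\in I^k}E_w(f_w):\ f|_{V_0}=u\Big\},
\]
and write $\cR:=\cR^1$ and $\cR(E):=\cR(E,\dots,E)$. Here $\rho>1$ is chosen so that $\cR(E_0)=E_0$ for some $E_0\in\cQ$. Such $\rho$ and $E_0$ exist by \cite[Theorems~8.38 and~8.50]{KS}, and we fix them.

A minimizer $h$ is called \emph{harmonic for $(E_w)$}. By (P4), it obeys Kirchhoff's law:
\begin{equation}\label{eq:kirch}
\sum_{w\in I^k}E_w(h_w;g_w)=0\quad\text{whenever }g|_{V_0}=0.
\end{equation}
By (A-3), the minimization can be done one level at a time. Thus $\cR^k$ is the $k$-fold iterate of $\cR$. Also, $h$ is harmonic inside each cell, and its restriction to a coarser level is harmonic for the traced forms. Clearly $\cR$ is order preserving and homogeneous of degree one. For $G\in\cQ$, let $H^Gu\in\R^{V_1}$ be the harmonic extension of $u$ for $(G,\dots,G)$, and put $H_i^Gu:=(H^Gu)_i$.

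For $F\in\cQ$, the set $\cS_F:=\{u:F(u)=1,\ u(q_1)=0\}$ is compact, and $F^{1/p}$ is comparable to $\osc$. Put
\[
\|E\|_F:=\max_{u\in\cS_F}|E(u)|,\qquad \inv{E}_F:=\max_{u\in\cS_F}E(u)^{-1},
\]
so that $\inv{E}_F^{-1}F\le E\le\|E\|_FF$ for $E\in\cQ$. We drop the subscript when $F=E_0$, and give $\cQ$ the metric $\|E-G\|$.

\begin{lemma}\label{lem:cont}
The maps $\cR:\cQ^N\to\cQ$ and $(G,u)\mapsto H^Gu$ are continuous. For $0<a\le b$, the set $[aE_0,bE_0]:=\{E\in\cQ:aE_0\le E\le bE_0\}$ is compact.
\end{lemma}
\begin{proof}
We have $E_n\to E$ if and only if, for each $\varepsilon>0$, eventually $(1-\varepsilon)E\le E_n\le(1+\varepsilon)E$. So monotonicity and homogeneity give the continuity of $\cR$. If $(G_n,u_n)\to(G,u)$, then $H^{G_n}u_n$ is bounded by (P4). Every limit point is an extension of $u$ of least energy, hence equals $H^Gu$. Finally, the seminorms $E^{1/p}$, $E\in[aE_0,bE_0]$, are uniformly Lipschitz, and the axioms pass to limits. So the Arzel\`a--Ascoli theorem gives compactness.
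\end{proof}

The next lemma says that the energy of a harmonic function in one cell can be read off from the other cells.

\begin{lemma}\label{lem:cell}
For $h\in\R^{V_1}$ and $i\in I$, there is $g\in\R^{V_1}$, depending only on $h$ and $i$, such that
\[
E_i(h_i)=-\sum_{j\ne i}E_j(h_j;g_j)\quad\text{whenever $h$ is harmonic for }(E_j)_{j\in I}.
\]
\end{lemma}
\begin{proof}
Let $g=h-a$ on $\psi_i(V_0)$ and $g=0$ elsewhere. By Lemma~\ref{lem:geom}(a), we can choose the constant $a$ so that $g|_{V_0}=0$. Since $E_i(h_i;g_i)=E_i(h_i)$, the claim is \eqref{eq:kirch}.
\end{proof}

\subsection{Random environment}
Let $D_{0,\alpha}$, $\alpha\in\cW$, be i.i.d.\ random elements of $\cQ$. Put
\[
D_{n,\alpha}:=\cR^n\big((D_{0,\alpha w})_{w\in I^n}\big),\qquad D_n:=D_{n,\emptyset}.
\]
For fixed $\alpha$, $n$ and $k$, the forms $D_{n,\alpha w}$, $w\in I^k$, are independent copies of $D_n$, and
\begin{equation}\label{eq:rec}
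D_{n+k,\alpha}=\cR^k\big((D_{n,\alpha w})_{w\in I^k}\big).
\end{equation}
For $c=(\alpha,w)$, write $D_{n,c}:=D_{n,\alpha w}$. The rescaled random energy of $u:\cV_n\to\R$ is
\[
\cD^{(n)}(u):=\rho^n\sum_{c\in\cW_n}D_{0,c}(u\circ\Psi_c)\in[0,\infty],
\]
where forms in $\cQ$ are evaluated on restrictions to $V_0$. For $k\le n$,
\begin{equation}\label{eq:coarse}
\cD^{(n)}(u)\ge\rho^k\sum_{c\in\cW_k}D_{n-k,c}(u\circ\Psi_c),
\end{equation}
with equality if $u$ is harmonic inside every $k$-cell.

\subsection{Homogenization theorems}
The following condition is in force from now on. It is unaffected if $E_0$ is replaced by another form in $\cQ$.

\begin{assumption}\label{ass}
$\EE\inv{D_0}^{1/(p-1)}<\infty$.
\end{assumption}

\begin{theorem}\label{thm:main}
There is $E_+\in\cQ$ with $\cR(E_+)=E_+$ such that
\begin{equation}\label{eq:complete}
\sum_{n\ge0}\PP\big(\|D_{n,\alpha}-E_+\|>\varepsilon\big)<\infty\quad\text{for all $\varepsilon>0$ and $\alpha\in\cW$}.
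\end{equation}
In particular, $\|D_{n,\alpha}-E_+\|\to0$ almost surely. If also $\EE\|D_0\|^q<\infty$ for some $q>0$, then $\EE\|D_{n,\alpha}-E_+\|^t\to0$ for every $1\le t<\infty$.
\end{theorem}

Let $\mu$ be the measure on $\cK$ whose restriction to $\Psi_\alpha(K)$ is the image of the equally weighted self-similar probability measure on $K$. It has full support and no atoms. Let $\nu_n:=M^{-1}N^{-n}\sum_{c\in\cW_n}\sum_{x\in V_0}\delta_{\Psi_c(x)}$. Cutting each $n$-cell into $M$ pieces of equal mass gives a Borel map $\pi_n:\cK\to\cV_n$ that pushes $\mu$ to $\nu_n$ and sends each $z$ to a vertex of an $n$-cell containing $z$. Fix any such maps. Then $\iota_nu:=u\circ\pi_n$ embeds $L^t(\cV_n,\nu_n)$ isometrically in $L^t(\cK,\mu)$.

Since $\cR(E_+)=E_+$, the energies
\[
\cE_k(u):=\rho^k\sum_{c\in\cW_k}E_+(u\circ\Psi_c)
\]
increase with $k$. Put $\cE(u):=\sup_k\cE_k(u)$ for $u\in C(\cK)$, and $\cE(u):=\infty$ if $u\in L^t(\cK,\mu)$ has no continuous representative.

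\begin{theorem}\label{thm:mosco}
Almost surely, the following hold for every $1\le t<\infty$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $u_n\in L^t(\cV_n,\nu_n)$ and $\iota_nu_n\rightharpoonup u$ weakly in $L^t(\cK,\mu)$, then $\cE(u)\le\liminf_n\cD^{(n)}(u_n)$.
\item Each $u\in L^t(\cK,\mu)$ admits finitely supported $u_n:\cV_n\to\R$ such that $\iota_nu_n\to u$ in $L^t(\cK,\mu)$ and $\limsup_n\cD^{(n)}(u_n)\le\cE(u)$.
\end{enumerate}
\end{theorem}

\section{Tail estimates}\label{sec:tails}
In this section, $F\in\cQ$ is any fixed point of $\cR$, and constants may depend on $F$. We use the results first with $F=E_0$ and later with $F=E_+$.

\subsection{The upper tail}
We begin by showing that a single small cell has little effect.

\begin{lemma}\label{lem:bad}
There is $C_0$ with the following property. Let $\eta_k:=C_0\rho^{-k/p}<1$, and suppose that $E_w\le tF$ for all $w\in I^k$ with at most one exception. Then $E:=\cR^k((E_w)_{w\in I^k})$ satisfies $\|E\|_F\le(1-\eta_k)^{-p}t$.
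\end{lemma}
\begin{proof}
Choose $u\in\cS_F$ with $E(u)=\|E\|_F$. Let $h$ be its harmonic extension to $V_k$ for $(F,\dots,F)$, so that $\rho^k\sum_wF(h_w)=1$. Let $v$ be the exceptional word, or any word if there is none. The values of $h_v$ lie in an interval $[a,b]$ with $b-a\le C\rho^{-k/p}$. The function
\[
\varphi(s):=s-\max\{a,\min\{s,b\}\}
\]
is $1$-Lipschitz and vanishes on $[a,b]$. Testing with $\varphi\circ h$ and using (P1), we get
\[
E(\varphi\circ u)\le\rho^k\sum_{w\ne v}E_w(\varphi\circ h_w)\le t.
\]
The remainder $u-\varphi\circ u$ takes values in $[a,b]$. So $F(u-\varphi\circ u)^{1/p}\le\eta_k$ for a suitable $C_0$. The triangle inequality gives
\[
\|E\|_F^{1/p}=E(u)^{1/p}\le t^{1/p}+\eta_k\|E\|_F^{1/p},
\]
and we rearrange, since $\|E\|_F<\infty$.
\end{proof}

\begin{proposition}\label{prop:upper}
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $\varepsilon>0$ there is $\delta>0$ such that, for all $j\ge0$ and $t>0$,
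\[
\PP(\|D_j\|_F>t)\le\delta\quad\Longrightarrow\quad\sum_n\PP\big(\|D_n\|_F>(1+\varepsilon)t\big)<\infty.
\]
\item If $\EE\|D_0\|^q<\infty$ for some $q>0$, then $\limsup_n\EE\|D_n\|_F^s<\infty$ for every $s>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $k\ge1$ so large that $\eta_k<1$ and $\prod_{m\ge0}(1-\eta_{k+m})^{-p}\le1+\varepsilon$. Starting from $n_0=j$ and $t_0=t$, define
\[
n_{m+1}:=n_m+k+m,\qquad t_{m+1}:=(1-\eta_{k+m})^{-p}t_m,\qquad P_m:=\PP(\|D_{n_m}\|_F>t_m).
\]
By \eqref{eq:rec} and Lemma~\ref{lem:bad}, the event $\|D_{n_{m+1}}\|_F>t_{m+1}$ requires two of $N^{k+m}$ independent copies of $\|D_{n_m}\|_F$ to exceed $t_m$. Hence $P_{m+1}\le(N^{k+m}P_m)^2$. In terms of $x_m:=N^{2(k+m+1)}P_m$, this reads $x_{m+1}\le x_m^2$.

For the intermediate levels, monotonicity of $\cR$ gives $\PP(\|D_{n_m+l}\|_F>t_m)\le N^lP_m$. Summing over $0\le l<k+m$, we obtain
\begin{equation}\label{eq:block}
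\sum_{n_m\le n<n_{m+1}}\PP\big(\|D_n\|_F>(1+\varepsilon)t\big)\le x_m\le x_0^{2^m}.
\end{equation}
This proves (a), with $\delta=\frac12N^{-2k-2}$.

For (b), take $j=0$, $\varepsilon=1$, and $m$ with $2^mq>s$. Markov's inequality gives $x_0\le Ct^{-q}$. Once $t$ is so large that $Ct^{-q}\le1$, \eqref{eq:block} yields $\PP(\|D_n\|_F>2t)\le(Ct^{-q})^{2^m}$ for all $n\ge n_m$. Now integrate in $t$.
\end{proof}

\subsection{The lower tail}
Here we follow \cite[Section~3.2]{CJQ}. Put $Y_{n,w}:=\inv{D_{n,w}}_F^{1/(p-1)}$ and $Y_n:=Y_{n,\emptyset}$.

\begin{proposition}\label{prop:lower}
The sequence $(Y_n)$ is uniformly integrable. For every $\varepsilon>0$ there is $C_\varepsilon$ such that
\begin{equation}\label{eq:lower}
\sum_{n\ge j}\PP\big(Y_n>(1+\varepsilon)(\EE Y_j+t)\big)\le C_\varepsilon\frac{\EE Y_j}{t}\quad\text{for all $j\ge0$ and $t>0$}.
\end{equation}
\end{proposition}
\begin{proof}
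For $u\in\cS_F$, let $h$ be its harmonic extension to $V_k$ for $(F,\dots,F)$, and put $a_w(u):=\rho^kF(h_w)$ for $w\in I^k$. These extensions are consistent in $k$. So $a_\emptyset(u)=1$ and $\sum_ia_{wi}(u)=a_w(u)$.

By Lemma~\ref{lem:cell} and (P2), a harmonic function on $V_1$ that is constant on all cells but one is constant on that cell too. Hence $a_i(u)<1$, and by compactness $\theta:=\max_{u\in\cS_F,\,i\in I}a_i(u)<1$. Applying this inside each cell gives $a_{wi}(u)\le\theta a_w(u)$. Thus the weights satisfy the hypotheses of Proposition~\ref{prop:lln}.

Set $S_k(u):=\sum_{w\in I^k}a_w(u)Y_{j,w}$. Let $v\in\cS_F$, and let $g$ be its harmonic extension for $(D_{j,w})_{w\in I^k}$. By (P4), (P2) and H\"older's inequality,
\[
F(u;v)=\rho^k\sum_wF(h_w;g_w)
\le\rho^k\sum_w\big(F(h_w)Y_{j,w}\big)^{1/p'}D_{j,w}(g_w)^{1/p}
\le S_k(u)^{1/p'}D_{j+k}(v)^{1/p}.
\]
Since $F(u;u)=1$, the open sets $\{v:F(u;v)>(1+\varepsilon)^{-1/p'}\}$, $u\in\cS_F$, cover $\cS_F$. Take a finite subcover, indexed by $U\subset\cS_F$. Then
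\begin{equation}\label{eq:dual}
Y_{j+k}\le(1+\varepsilon)\max_{u\in U}S_k(u).
\end{equation}
For $j=0$, convexity gives $\EE(S_k(u)-s)_+\le\EE(Y_0-s)_+$, which tends to $0$ as $s\to\infty$ by Assumption~\ref{ass}. So $(Y_n)$ is uniformly integrable. Finally, \eqref{eq:lower} follows from \eqref{eq:dual} and Proposition~\ref{prop:lln}, applied to each $u\in U$.
\end{proof}

\begin{corollary}\label{cor:tight}
There is $s_0>0$ such that
\begin{equation}\label{eq:invtail}
\sum_n\PP(\inv{D_n}>s)\le Cs^{-1/(p-1)}\quad\text{for }s\ge s_0.
\end{equation}
Moreover, $\PP(D_n\in[aE_0,bE_0])\to1$ for some $0<a\le b<\infty$.
\end{corollary}
\begin{proof}
Take $F=E_0$, $j=0$ and $\varepsilon=1$. Then \eqref{eq:lower} gives \eqref{eq:invtail}, and we may take $a=1/s_0$. Since $\|D_0\|$ is finite, Proposition~\ref{prop:upper}(a) applies for large $t$, and we may take $b=2t$.
\end{proof}

\section{Concentration of a limit law}\label{sec:conc}
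Let $\mathscr L$ be the set of subsequential weak limits of the laws of $D_n$. By Corollary~\ref{cor:tight} and Lemma~\ref{lem:cont}, it is a nonempty compact set of probability measures on the compact space $[aE_0,bE_0]$. For a law $\sigma$, let $\Phi\sigma$ be the image of $\sigma^{\otimes N}$ under $\cR$. The map $\Phi$ is weakly continuous and sends the law of $D_n$ to that of $D_{n+1}$. Therefore $\Phi(\mathscr L)\subset\mathscr L$.

\begin{proposition}\label{prop:dirac}
The set $\mathscr L$ contains a Dirac mass.
\end{proposition}
\begin{proof}
For $\sigma\in\mathscr L$, define
\[
m_\sigma(u):=\int E(u)\,d\sigma(E),\qquad
\gamma(\sigma):=\max\Big\{\frac{m_\sigma(u)}{E(u)}:\ E\in\supp\sigma,\ u\in\cS_{E_0}\Big\}.
\]
If $\sigma_n\to\sigma$, then $m_{\sigma_n}\to m_\sigma$ pointwise, and every $E\in\supp\sigma$ is a limit of forms $E_n\in\supp\sigma_n$. So $\gamma$ is lower semicontinuous. Let $\sigma$ minimize it on $\mathscr L$, and write $\gamma=\gamma(\sigma)$.

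We have $\gamma(\Phi\sigma)\ge\gamma$, and $\Phi\sigma$ is supported on the compact set $\cR((\supp\sigma)^N)$. Hence there are $E_1,\dots,E_N\in\supp\sigma$ and a nonconstant $u$ with $\gamma\,\cR(E_1,\dots,E_N)(u)\le m_{\Phi\sigma}(u)$. Let $h$ be the harmonic extension of $u$ for $(E_j)$. Using $h$ as a test function in every environment, we get
\[
\gamma\rho\sum_jE_j(h_j)\le\int\cR(G_1,\dots,G_N)(u)\,d\sigma^{\otimes N}
\le\rho\sum_jm_\sigma(h_j)\le\gamma\rho\sum_jE_j(h_j).
\]
So all three inequalities are equalities. By the second equality and continuity, $h$ is harmonic for \emph{every} $(G_j)\in(\supp\sigma)^N$. By the third, $m_\sigma(h_j)=\gamma E_j(h_j)$ for every $j$.

Choose $i$ with $h_i$ nonconstant, and replace $E_i$ by any $G\in\supp\sigma$. The function $h$ remains harmonic and the other cells are unchanged. So $G(h_i)=E_i(h_i)$ by Lemma~\ref{lem:cell}. Integrating over $G$ gives $m_\sigma(h_i)=E_i(h_i)>0$, and hence $\gamma=1$.

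Thus every form in $\supp\sigma$ dominates the mean $m_\sigma$. This is possible only if all of them equal $m_\sigma$.
\end{proof}

\section{Stochastic homogenization}\label{sec:hom}
We need one deterministic statement, whose proof is in Appendix~\ref{app:B}.

\begin{theorem}[Peirone-type fixed point theorem]\label{thm:fixed}
Every nonempty compact set $\mathscr C\subset\cQ$ with $\cR(\mathscr C)\subset\mathscr C$ contains a fixed point of $\cR$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $\mathscr C:=\{G:\delta_G\in\mathscr L\}$ is compact. It is nonempty by Proposition~\ref{prop:dirac}, and invariant because $\Phi\delta_G=\delta_{\cR(G)}$. So it contains a fixed point $E_+$. This means that $D_j\to E_+$ in probability along a subsequence.

Apply Section~\ref{sec:tails} with $F=E_+$, and fix $\varepsilon>0$. Along the subsequence, we have $\PP(\|D_j\|_F>1+\varepsilon)\to0$. We also have $Y_j\to1$ in probability, and hence $\EE Y_j\to1$ by uniform integrability. Choose $j$ far enough along the subsequence. Then Proposition~\ref{prop:upper}(a), and \eqref{eq:lower} with $t=\varepsilon$, give
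\[
\sum_n\PP\big(\|D_n\|_F>(1+\varepsilon)^2\big)<\infty,\qquad
\sum_n\PP\big(\inv{D_n}_F^{1/(p-1)}>(1+2\varepsilon)^2\big)<\infty.
\]
Since $\varepsilon$ is arbitrary and $D_{n,\alpha}$ has the law of $D_n$, this proves \eqref{eq:complete}. Almost sure convergence follows from the Borel--Cantelli lemma.

Under the additional moment assumption, Proposition~\ref{prop:upper}(b) with $s=2t$ shows that $\|D_{n,\alpha}-E_+\|^t$ is uniformly integrable for large $n$. Its expectation therefore tends to $0$.
\end{proof}

\begin{remark}
For a deterministic environment, Theorem~\ref{thm:main} says that $\cR^n(E)$ converges to a fixed point for every $E\in\cQ$. So the $p$-version of Peirone's theorem, \cite[Theorem~5.1]{CJQ}, is recovered as a special case.
\end{remark}

\section{Mosco convergence of random environments}\label{sec:mosco}

\subsection{Oscillation estimates}
For $c=(\alpha,w)$ and $i\in I$, write $ci:=(\alpha,wi)$. Since $V_1$ is connected through $1$-cells,
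\begin{equation}\label{eq:osc}
\osc_{\Psi_c(V_1)}f\le C\sum_{i\in I}E_0(f\circ\Psi_{ci})^{1/p}.
\end{equation}
We use this once for the limit energy and once for the random energies. The first estimate is standard, and the second is modelled on \cite[Lemma~7.5]{CJQ}.

\begin{lemma}\label{lem:holder}
For $f:\cV_*\to\R$ and $\alpha\in\cW$, put $L_\alpha(f):=\sup_k\rho^k\sum_{w\in I^k}E_+(f\circ\Psi_\alpha\circ\psi_w)$. Then
\[
\osc_{\cV_*\cap\Psi_c(K)}f\le C\rho^{-k/p}L_\alpha(f)^{1/p}\quad\text{for }c=(\alpha,w)\in\cW_k.
\]
If $\sum_\alpha L_\alpha(f)<\infty$, then $f$ extends continuously to $\cK$.
\end{lemma}
\begin{proof}
Each point of $\cV_*\cap\Psi_c(K)$ is reached from a vertex of $c$ through vertices of a decreasing sequence of cells. By \eqref{eq:osc}, the step inside a $j$-cell changes $f$ by at most $C\rho^{-j/p}L_\alpha(f)^{1/p}$. Summing over $j\ge k$ gives the estimate.

By Lemma~\ref{lem:geom}(c), the $k$-cells containing a point $z$ form a neighbourhood of $z$. If there are several, $z$ is a vertex of each. So the oscillation of $f$ on this neighbourhood tends to $0$ as $k\to\infty$. As $\cV_*$ is dense, $f$ extends continuously.
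\end{proof}

\begin{lemma}\label{lem:chain}
Almost surely, for $\mu$-a.e.\ $z$ there is $n(z)$ such that
\[
|u(\pi_nz)-u(\pi_kz)|\le C\rho^{-k/(2p)}\cD^{(n)}(u)^{1/p}
\]
for all $n\ge n(z)$, $k\le n$ and $u:\cV_n\to\R$.
\end{lemma}
\begin{proof}
The set $\cV_*$ is countable, hence $\mu$-null. Fix $z\notin\cV_*$, and let $c_j$ index the unique $j$-cell containing $z$. Call a pair $(m,j)$ \emph{bad} if $\inv{D_{m,c_ji}}>s_0\rho^{j/2}$ for some $i\in I$. By \eqref{eq:invtail}, the expected number of bad pairs is at most $C\sum_j\rho^{-j/(2p-2)}<\infty$. By Fubini's theorem, almost surely, $\mu$-a.e.\ $z$ has only finitely many bad pairs.

For such a $z$ and all large $n$, no pair $(n-j-1,j)$ with $0\le j<n$ is bad. Then \eqref{eq:coarse} gives
\[
E_0(u\circ\Psi_{c_ji})\le s_0\rho^{j/2}D_{n-j-1,c_ji}(u\circ\Psi_{c_ji})\le s_0\rho^{-j/2}\cD^{(n)}(u).
\]
Both $\pi_jz$ and $\pi_{j+1}z$ lie in $\Psi_{c_j}(V_1)$. Apply \eqref{eq:osc} and sum over $k\le j<n$.
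\end{proof}

\subsection{Mosco convergence}
\begin{proof}[Proof of Theorem~\ref{thm:mosco}]
Fix an environment in which Lemma~\ref{lem:chain} holds and $D_{n,\alpha}\to E_+$ for every $\alpha$. By monotone convergence, $\sup_k\cE_k(f)=\sum_\alpha L_\alpha(f)$ for every $f$.\smallskip

\noindent\textit{Step 1: proof of \textup{(1)}.}
We may assume that the lower limit $L$ is finite, and pass to a subsequence along which $\cD^{(n)}(u_n)\to L$. By \eqref{eq:coarse}, $\limsup_nE_+(u_n\circ\Psi_c)\le\rho^{-k}L$ for each $c\in\cW_k$. Following a chain of cells, we see that $u_n(x)-u_n(q_1)$ is bounded in $n$ for each $x\in\cV_*$. By Lemma~\ref{lem:chain} with $k=0$, so is $\iota_nu_n(z)-u_n(q_1)$ for a.e.\ $z$.

If $|u_n(q_1)|\to\infty$ along a subsequence, then $|\iota_nu_n|\to\infty$ a.e.\ along it. By Fatou's lemma, this contradicts the boundedness of $(\iota_nu_n)$ in $L^t$. So $u_n(x)$ is bounded for each $x\in\cV_*$, and along a further subsequence $u_n\to f$ pointwise on $\cV_*$.

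Now \eqref{eq:coarse} and Fatou's lemma give $\cE_k(f)\le L$ for all $k$. By Lemma~\ref{lem:holder}, $f$ extends continuously to $\cK$, and $\cE(f)\le L$. By Lemma~\ref{lem:chain}, for a.e.\ $z$ and all $k$,
\[
\limsup_n|\iota_nu_n(z)-f(z)|\le C\rho^{-k/(2p)}L^{1/p}+|f(\pi_kz)-f(z)|.
\]
Letting $k\to\infty$ shows that $\iota_nu_n\to f$ a.e. A weak limit and an a.e.\ limit coincide, by Egorov's theorem on each $0$-cell. Hence $u=f$, and (1) follows.\smallskip

\noindent\textit{Step 2: proof of \textup{(2)}.}
We first approximate $u$ in $L^t$ by functions $v\in C_c(\cK)$ with $\cE(v)\le\cE(u)$. If $\cE(u)=\infty$, this is the density of $C_c(\cK)$. Otherwise $u$ is continuous, and Lemma~\ref{lem:holder} gives
\[
\sup_{\Psi_\alpha(K)}|u|\le\|u\|_{L^t(\Psi_\alpha(K))}+CL_\alpha(u)^{1/p}.
\]
For each $\varepsilon>0$, the right side exceeds $\varepsilon$ for only finitely many $\alpha$. So $v:=\operatorname{sgn}(u)(|u|-\varepsilon)_+$ has compact support. It satisfies $\cE(v)\le\cE(u)$ by (P1), and it tends to $u$ in $L^t$ as $\varepsilon\to0$.

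Fix such a $v$. By Lemma~\ref{lem:geom}(c), it vanishes outside finitely many $0$-cells. For $n\ge k$, extend $v|_{\cV_k}$ to $v_{n,k}:\cV_n\to\R$ harmonically for the random forms inside each $k$-cell. Then $v_{n,k}$ is supported in the same $0$-cells, and
\[
\cD^{(n)}(v_{n,k})=\rho^k\sum_{c\in\cW_k}D_{n-k,c}(v\circ\Psi_c)\xrightarrow[n\to\infty]{}\cE_k(v)\le\cE(u),
\]
because the sum is finite. By (P4), $|\iota_nv_{n,k}-v|\le\max_{c\in\cW_k}\osc_{\Psi_c(K)}v$ a.e. Hence $\sup_{n\ge k}\|\iota_nv_{n,k}-v\|_{L^t}\to0$ as $k\to\infty$.

For each $m$, we thus have a finitely supported sequence $(u_n^m)_n$ with
\[
\limsup_n\|\iota_nu_n^m-u\|_{L^t}\le1/m,\qquad\limsup_n\cD^{(n)}(u_n^m)\le\cE(u).
\]
Take $u_n:=u_n^{m(n)}$, with $m(n)\to\infty$ slowly enough.
\end{proof}

\appendix

\section{A law of large numbers}\label{app:A}
The following estimate is \cite[Lemma~7.4]{CJQ}, up to the constant. We prove it by telescoping.

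\begin{proposition}\label{prop:lln}
Let $\theta<1$, and let $a_w\ge0$, indexed by finite words, satisfy $a_\emptyset=1$, $\sum_ia_{wi}=a_w$ and $a_{wi}\le\theta a_w$. Let $Y_w\ge0$ be identically distributed with mean $y<\infty$. Suppose that $Y_w$, $w\in I^k$, are independent for each $k$. Then
\[
\sum_{k\ge0}\PP\Big(\sum_{w\in I^k}a_wY_w>y+t\Big)\le\frac{8y}{(1-\theta)t}\quad\text{for }t>0.
\]
\end{proposition}
\begin{proof}
Put $\phi(s):=s^2/(1+s)$. If $s=\sum_is_i$ with $0\le s_i\le\theta s$, then
\[
\phi(s)-\sum_i\phi(s_i)=\sum_i\frac{s_i(s-s_i)}{(1+s)(1+s_i)}\ge\frac{(1-\theta)s^2}{(1+s)^2}\ge\frac{1-\theta}4\min\{s,1\}^2.
\]
Apply this to $s=a_wx$, where $x\ge0$, and sum over all words. The left side telescopes, so
\begin{equation}\label{eq:tree}
\sum_w\min\{a_wx,1\}^2\le\frac{4\phi(x)}{1-\theta}\le\frac{4x}{1-\theta}.
\end{equation}
Let $Z_w:=\min\{a_wY_w/t,1\}$. If $\sum_{w\in I^k}a_wY_w>y+t$, then either $Z_w=1$ for some $w\in I^k$, or $\sum_{w\in I^k}(Z_w-\EE Z_w)>1$. By the union bound and Chebyshev's inequality, each alternative has probability at most $\sum_{w\in I^k}\EE Z_w^2$. Sum over $k$, and take the expectation of \eqref{eq:tree} with $x=Y_\emptyset/t$.
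\end{proof}

\section{Proof of the fixed point theorem}\label{app:B}
The two lemmas below are the parts of \cite[Lemmas~B.2--B.4]{CJQ} that we need. They are discrete relatives of the strong comparison principle in \cite[Theorem~3.18]{KSs}.

\begin{lemma}\label{lem:strict}
Let $E$ be a $p$-resistance form on a finite set $V$. Suppose that $f\le g$ and that $Z:=\{f=g\}$ is neither empty nor all of $V$. Then $E(f;\one_x)>E(g;\one_x)$ for some $x\in Z$.
\end{lemma}
\begin{proof}
Choose $t>0$ with $f+t\one_{V\setminus Z}\le g$. By (P3) and (P2),
\[
E(g;\one_Z)\le E(f+t\one_{V\setminus Z};\one_Z)=E(f-t\one_Z;\one_Z)<E(f;\one_Z).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:dich}
Let $G=\cR(G')$ with $G'\in\cQ$, let $1\le i\le M$, and let $u\le v$. If $H_i^Gu$ and $H_i^Gv$ agree at one point of $V_0\setminus\{q_i\}$, then they agree at all of these points.
\end{lemma}
\begin{proof}
Let $f\le g$ be the harmonic extensions of $u,v$ to $V_2$ for $(G',\dots,G')$. They extend $H^Gu$ and $H^Gv$. For $j\ne i$, the set $\psi_{ij}(V_0)$ does not meet $V_0$, by Lemma~\ref{lem:geom}(a).

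Suppose that $f=g$ at some but not all points of $\psi_{ij}(V_0)$. Lemma~\ref{lem:strict} gives $x\in\psi_{ij}(V_0)$ with $f(x)=g(x)$ such that
\[
G'\big(f_w;(\one_x)_w\big)>G'\big(g_w;(\one_x)_w\big)\quad\text{for }w=ij.
\]
By (P3), the weak inequality holds for all other $w\in I^2$. But $x\notin V_0$, so both sides sum to zero over $w$ by \eqref{eq:kirch}. This is a contradiction.

Hence the equality $f=g$ spreads along any chain of cells $\psi_{ij}(K)$, $j\ne i$. By Lemma~\ref{lem:geom}(b), such chains join all points of $\psi_i(V_0\setminus\{q_i\})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Replacing $\mathscr C$ by $\bigcap_n\cR^n(\mathscr C)$, we may assume by compactness that $\cR(\mathscr C)=\mathscr C$. In particular, Lemma~\ref{lem:dich} applies to every $G\in\mathscr C$. Put
\[
\lambda:=\max\Big\{\frac{\cR(G)(u)}{G(u)}:\ G\in\mathscr C,\ u\in\cS_{E_0}\Big\}.
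\]
It suffices to show that $\lambda=1$. Indeed, for any $G\in\mathscr C$ the sequence $\cR^n(G)$ then decreases in the compact set $\mathscr C$, and so converges to a fixed point. Call a pair $(G,u)\in\mathscr C\times\R^{V_0}$ \emph{extremal} if $\cR(G)(u)=\lambda G(u)$.\smallskip

\noindent\textit{Step 1. If $(G,u)$ is extremal and $G=\cR(G')$ with $G'\in\mathscr C$, then $H^Gu=H^{G'}u$, and $(G',H_i^Gu)$ is extremal for every $i$.}

With $h:=H^{G'}u$, we have
\[
\lambda G(u)=\cR(G)(u)\le\rho\sum_iG(h_i)\le\lambda\rho\sum_iG'(h_i)=\lambda G(u).
\]
So equality holds throughout. Hence $h=H^Gu$, and $G(h_i)=\lambda G'(h_i)$ for each $i$.\smallskip

\noindent\textit{Step 2. Let $\mathscr X$ be the set of $(G,u,i,\kappa)$ such that $(G,u)$ is extremal, $1\le i\le M$, $\kappa\ge0$, and
\[
u\ge0,\qquad u(q_i)=0,\qquad\max u=1,\qquad H_i^Gu\ge\kappa u.
\]
Then $\kappa$ attains a positive maximum on $\mathscr X$.}

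By (P4) we have $\kappa\le1$, so $\mathscr X$ is compact by Lemma~\ref{lem:cont}. To find an element with $\kappa>0$, take an extremal pair $(G,u)$ with $\min u=0$ and $\max u=1$, and let $h:=H^Gu\ge0$. Apply Lemma~\ref{lem:strict} on $V_1$ to the pair $0\le h$. It gives $x$ with $h(x)=0$ and $\sum_jG(h_j;(\one_x)_j)<0$. By \eqref{eq:kirch}, $x=q_i$ for some $i\le M$. Only the $i$th cell contains $q_i$, so $h_i\not\equiv0$. Lemma~\ref{lem:dich}, applied to $0\le u$, shows that $h_i>0$ on $V_0\setminus\{q_i\}$. Thus $H_i^Gu\ge\kappa u$ for some $\kappa>0$.\smallskip

\noindent\textit{Step 3. $\lambda=1$.}

Take $(G_0,u,i,\kappa)\in\mathscr X$ with $\kappa$ maximal, and choose $G_n\in\mathscr C$ with $\cR(G_{n+1})=G_n$ for $n\ge0$. Put $v:=H_i^{G_0}u$. Then $v\ge\kappa u$ and $v(q_i)=0$, so $v$ is nonconstant. By Step~1, $(G_1,v)$ is extremal and $v=H_i^{G_1}u$. Hence
\[
H_i^{G_1}v\ge H_i^{G_1}(\kappa u)=\kappa v.
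\]
If this were strict at every point of $V_0\setminus\{q_i\}$, then $(G_1,v/\max v,i,\kappa')$ would belong to $\mathscr X$ for some $\kappa'>\kappa$. So equality holds at one of these points. By Lemma~\ref{lem:dich} it holds at all of them, and both sides vanish at $q_i$. Therefore $H_i^{G_1}v=\kappa v$.

By Step~1 and induction, $H_i^{G_n}v=\kappa v$ and $(G_n,v)$ is extremal for every $n\ge1$. That is, $G_{n-1}(v)=\lambda G_n(v)$, and so $G_0(v)=\lambda^nG_n(v)$. Since $\mathscr C$ is compact, $G_n(v)$ stays bounded away from $0$ and $\infty$. Hence $\lambda=1$.
\end{proof}

\end{document}
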